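# Entropy of string breaking and the world sheet area

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the entanglement entropy generated across a horizon during string breaking, starting from the Dirac equation in the field of the string. For any slowly varying tension $\sigma\ge0$, we prove that the entropy in excess of the vacuum value is the integral of $(\sigma/2\pi)\,h(e^{-\pi m^2/\sigma})$ over the past light cone of the horizon apex, with a power-law bound on the error. Here $h$ is the binary entropy and $m$ is the quark mass. The law has no free parameters, holds for charged spin-1/2 quarks, and extends to finite intervals and to Rényi entropies.

**Keywords:** entanglement entropy, string breaking, thermalization, Unruh effect.

## 1. Introduction

A high energy collision starts from a pure state, yet the hadrons it produces look thermal. In [1, 2] this was attributed to the Unruh effect [3]. A quark accelerated by a string has a horizon, and the state on one side of that horizon is mixed. To make the picture quantitative one needs the entropy generated there.

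Teslyk and Teslyk [4] estimated this entropy by replacing the color horizon with a Schwarzschild horizon of the same temperature and summing the Schmidt entropies of $N$-level modes. For $N\to\infty$ and light quanta they found $S\approx1.8\times10^{-4}/\sigma$ in Planck units. The estimate requires spinless radiation, neutrality and spherical symmetry. Energy distributions and spin were added in [5, 6], but the counting of modes remained an input of the model.

A second line of work starts from pair creation by the string field [7, 8]. The entanglement between the created particles and antiparticles was calculated in momentum space for homogeneous fields in [9, 10]. Florio and Kharzeev [10], whose work is the closest to ours, showed that it equals the Gibbs entropy of the pairs.

A horizon, however, divides space. Spatial entropy was calculated for the massless Schwinger model in [11]. For massive fields it has been studied numerically, in a homogeneous pulse [12] and in a breaking string [13]. In [13] the data were described by a model of causally separating pairs with a fitted normalization. Entanglement of individual Rindler modes in an electric field was considered in [14].

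Here we determine the spatial entropy of massive quarks for an arbitrary slowly varying tension of one sign. The entropy in excess of the vacuum value is, to leading order,
$$
\Delta S=\frac1{2\pi}\int_\Omega \sigma\,h(p)\,dt\,dx,\qquad p=e^{-\pi m^2/\sigma},\tag{1}
$$
where $h(p)=-p\ln p-(1-p)\ln(1-p)$. For a Rindler wedge, $\Omega$ is the past light cone of its apex. Combining [10] with the quasiparticle picture of Calabrese and Cardy [15] suggests this form. We prove it, including the subtraction of the divergent vacuum entropy. To our knowledge no proof has been given before, even for a constant field.

Section 2 defines the model and the entropy. Section 3 proves (1) and evaluates it for particular strings. Section 4 compares the result with [4] and lists open questions.

## 2. Formalism

We put $\hbar=c=1$. A Dirac quark of mass $m>0$ moves along the string axis $x$ in a prescribed longitudinal field. As in the flux tube model [8], the force $\sigma(t,x)$ on the quark is identified with the local tension. For $t<0$ we have $\sigma=0$, and the quark field is in its vacuum.

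Let $u=t-x$, $v=t+x$ and $\mu=m/2$. Let $\theta(X)$ be the integral of $\sigma\,dt\,dx$ over the past light cone of the point $X$, so that $\partial_u\partial_v\theta=\sigma/2$. We attach to the right-moving component $\psi$ and the left-moving component $\chi$ Wilson lines along their own light rays. The Dirac equation becomes
$$
\partial_v\psi=-i\mu e^{i\theta}\chi,\qquad \partial_u\chi=-i\mu e^{-i\theta}\psi .\tag{2}
$$

Consider a rectangle $R$ with side $a$ along $u$ and side $b$ along $v$. The incoming data are $\psi$ on the edge of smaller $v$ and $\chi$ on the edge of smaller $u$. The outgoing data lie on the opposite edges. Volterra iteration solves (2) for square integrable data. Since $\partial_v|\psi|^2+\partial_u|\chi|^2=0$, the map
$$
\begin{pmatrix}\psi_{\rm out}\\ \chi_{\rm out}\end{pmatrix}
=U\begin{pmatrix}\psi_{\rm in}\\ \chi_{\rm in}\end{pmatrix},\qquad
U=\begin{pmatrix}A&B\\ G&D\end{pmatrix}\tag{3}
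$$
is unitary. A superscript $0$ will denote quantities at $\sigma=0$.

By Duhamel's formula, a source $\rho$ added to the second equation in (2) changes the outgoing data by at most $\int\|\rho(u,\cdot)\|\,du$ in norm. The analogous bound holds for the first equation. In particular, two phases $\theta,\theta'$ give
$$
\|U-U'\|\le2\mu\sqrt{ab}\,\sup|\theta-\theta'| .\tag{4}
$$

Three transformations preserve the form of (2) and the sign of $\sigma$.

* **Gauge.** Adding $\alpha(u)+\beta(v)$ to $\theta$ multiplies $\psi$ by $e^{i\alpha}$ and $\chi$ by $e^{-i\beta}$. We can thus make $\theta$ vanish on the incoming edges of $R$, and we call this the local gauge.
* **Mirror.** The map $u\leftrightarrow v$, $(\psi,\chi)\to(\bar\chi,-\bar\psi)$ exchanges $B$ and $G$, up to sign and complex conjugation.
* **Inversion.** The map $(u,v)\to(a-u,b-v)$, $\chi\to-\chi$ replaces $U$ by $U^\dagger$, up to signs and reflection of the edges.

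Where the field vanishes, the solutions are
$$
\begin{pmatrix}\psi\\ \chi\end{pmatrix}=\int\frac{dk}{\sqrt{2\pi}}\,\phi(k)\begin{pmatrix}1\\ \mu/k\end{pmatrix}e^{-iku-i\mu^2v/k}.\tag{5}
$$
Restriction to any null line identifies the one-particle space $\mathcal H$ with $L^2(\mathbb R)$. The projector $\Gamma$ onto the Dirac sea selects negative frequencies along that line. Non-overlapping pieces of an achronal curve give orthogonal subspaces of $\mathcal H$.

We consider two regions.

* **Wedge.** Its apex is $(u_1,v_0)$. Its modes are those of $\psi$ on the horizon $v=v_0$, $u<u_1$. The set $\Omega$ is the past light cone of the apex.
* **Interval.** Its endpoints are $(u_1,v_0)$ and $(u_0,v_1)$, with $u_0<u_1$ and $v_0<v_1$. Its modes lie on the two past edges of its causal diamond: $\psi$ on $v=v_0$, $u_0<u<u_1$, and $\chi$ on $u=u_0$, $v_0<v<v_1$. The set $\Omega$ consists of the points in the past of exactly one endpoint.

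Only the field in the past of the endpoints affects these modes, so we discard the rest. After a translation of the coordinates, $\sigma$ is supported in $u,v>0$, and $u_0,v_0>0$.

Let $T$ map a solution to its data on the edges of the region. Then $TT^\dagger=1$. The state of the region is Gaussian, with one-particle density matrix
$$
C=T\Gamma T^\dagger .\tag{6}
$$
Keep $N$ modes, and let $C_N$ be the compression of $C$ to their span. Their entropy is ${\rm Tr}\,h(C_N)$ [16]. We allow in place of $h$ any absolutely continuous function $f$ with
$$
f(0)=0,\qquad f(x)=f(1-x),\qquad f'\in L^r(0,1)\ \text{ for some finite } r>3 .\tag{7}
$$
This includes $h$ and the Rényi functions $h_\alpha(x)=\ln[x^\alpha+(1-x)^\alpha]/(1-\alpha)$ with $2/3<\alpha\le\infty$. The generated entropy is $\Delta S_f=\Delta_f(C,C^0)$, where
$$
\Delta_f(C,C')=\lim_{N\to\infty}\left[{\rm Tr}f(C_N)-{\rm Tr}f(C'_N)\right].\tag{8}
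$$
The limit is taken along finite-rank projectors converging strongly to the identity.

Put $q=1-1/r\in(2/3,1)$ and $\|K\|_q^q=\sum_js_j(K)^q$, where $s_j$ are the singular values. This quantity is subadditive [17] and does not increase under multiplication by contractions. Suppose that $0\le C,C'\le1$ and $\|C-C'\|_q<\infty$. Then the limit (8) exists, does not depend on the truncation, and obeys
$$
|\Delta_f(C,C')|\le\|f'\|_r\,\|C-C'\|_q^q .\tag{9}
$$

This is the spectral shift bound of [18], and we recall the argument. Extend $f$ by constants outside $[0,1]$. By interlacing, a rank-one perturbation of norm $s$ moves the eigenvalues of a Hermitian matrix through non-overlapping intervals of total length $s$. It therefore changes ${\rm Tr}f$ by at most $\|f'\|_rs^q$. Applying the spectral components of $C_N-C_N'$ one at a time gives (9) uniformly in $N$. For polynomial $f$, a truncation-independent limit exists because $C-C'$ is trace class. Approximation of $f'$ by polynomials in $L^r$ then gives the general case.

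It follows that $\Delta_f$ is unitarily invariant and additive over direct sums, and that $\Delta_f(C,C'')=\Delta_f(C,C')+\Delta_f(C',C'')$.

The choice of Wilson lines is immaterial. Another choice for which the difference from $C^0$ has finite $q$-norm adds to $\Delta S_f$ a term $\Delta_f(e^{i\alpha}C^0e^{-i\alpha},C^0)$. This term is odd in the phase $\alpha$ by the properties just listed. It is also even, because charge conjugation sends $\alpha\to-\alpha$ and $C^0\to1-C^0$. Hence it vanishes.

## 3. Asymptotic analysis

We make the following restrictions. The tension is nonnegative, bounded and locally of bounded variation. Jumps are allowed, so the string may have moving ends and may be switched on suddenly. At fixed $m$ we replace $\sigma(t,x)$ by $\sigma(t/\lambda,x/\lambda)$ and dilate the region by the same factor $\lambda$. We set $p=0$ where $\sigma=0$.

**Theorem.** *For the wedge and for the interval, and for every $f$ obeying (7), the limit $\Delta S_f$ exists. There is $\delta>0$, depending only on $r$, such that as $\lambda\to\infty$*
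$$
\Delta S_f=\frac1{2\pi}\int_\Omega\sigma f(p)\,dt\,dx+O(\lambda^{2-\delta}).\tag{10}
$$

The integral is exactly proportional to $\lambda^2$. We first calculate ${\rm Tr}f(G^\dagger G)$ for a rectangle (Sections 3.1–3.4), and then relate it to the entropy (Section 3.5).

All rectangles below have both sides comparable to a length $\ell$, with $1\le\ell\le\lambda$. Let $V(R)$ be the total variation of the dilated tension inside $R$, and let $w=1+V(R)/\ell$. The total variation over all the rectangles of a partition is $O(\lambda)$. We write
$$
K\approx K'\quad\text{if}\quad\|K-K'\|_q^q\lesssim\ell^{2-\delta}w ,\tag{11}
$$
and call the difference negligible. Implied constants do not depend on $\ell$, $\lambda$ or the position of $R$. The exponent $\delta>0$ may be decreased a finite number of times.

Fix $q'\in(2/3,q)$ and put $\gamma=(q-q')/(2-q')$. Hölder's inequality gives
$$
\|K\|_q^q\le({\rm rank}\,K)^{1-q/2}\|K\|_2^q,\qquad
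\|K\|_q^q\le\left(\|K\|_{q'}^{q'}\right)^{1-\gamma}\left(\|K\|_2^2\right)^\gamma .\tag{12}
$$

On an edge of length $a$ we use the modes $e_n=a^{-1/2}e^{-ik_nu}$ with $k_n=2\pi n/a$, and similarly along $v$. The projector onto $|n|\le J=\ell^{9/4}$ on each edge is denoted by $F$.

### 3.1. High modes

Suppose that $|\nabla\theta|\lesssim\ell$ on $R$. This holds in the local gauge, and it holds in the original gauge when $\ell=\lambda$. We show that, for every $q\in(2/3,1)$,
$$
\|U-U^0\|_q^q+\|B\|_q^q+\|G\|_q^q\lesssim\ell^2,\tag{13}
$$
$$
UF\approx FU,\qquad(1-F)(U-U^0)\approx0,\qquad B\approx FBF,\qquad G\approx FGF .\tag{14}
$$

Take $R=[0,a]\times[0,b]$ and incoming data of unit norm. Conservation of the current gives $\|\chi(u,\cdot)\|\le1$. Therefore
$$
y(u,v)=\psi(u,v)-\psi_{\rm in}(u)=-i\mu\int_0^ve^{i\theta}\chi\,dv'
$$
satisfies $|y|\le\mu\sqrt b$. Differentiating and using (2), we find
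$$
\partial_uy(u,b)=-\mu^2b\,\psi_{\rm in}(u)+z(u),\qquad
z(u)=\int_0^b\left(\mu\,\partial_u\theta\,e^{i\theta}\chi-\mu^2y\right)dv .
$$
For each $u$, the quantity $z(u)$ is a linear functional of the data with norm $O(\ell^{3/2})$. The map from the data to $z$ thus has Hilbert–Schmidt norm $O(\ell^2)$.

Let $I$ be the diagonal operator with $Ie_n=(i/k_n)e_n$ for $n\ne0$ and $Ie_0=0$. Integration from $0$ to $u$ differs from $I$ by an operator of rank at most two. Treating $\chi$ in the same way, we obtain
$$
U=\Lambda+IZ+(\text{bounded rank}),\qquad\|Z\|_2\lesssim\ell^2 .
$$
Here $\Lambda$ is diagonal in the modes and does not depend on $\theta$.

Define $\nu>1$ by $1/\nu=1/q-1/2$. Hölder's inequality for Schatten norms gives
$$
\|(1-F)IZ\|_q^q\le\|(1-F)I\|_\nu^q\,\|Z\|_2^q\lesssim\ell^2\left(\ell^2/J\right)^{3q/2-1}.\tag{15}
$$
The term $\Lambda$ drops out of $(1-F)UF$, $(1-F)(U-U^0)$, $(1-F)B$ and $(1-F)G$. These operators have norm at most 2, so the term of bounded rank adds only $O(1)$ to (15). All four are therefore negligible.

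Since $U$ is unitary and $F$ has finite rank, $FU(1-F)$ has the same nonzero singular values as $(1-F)UF$. This proves (14). For (13), use (15) with $J=\ell^2$, and note that the remaining part has rank $O(\ell^2)$ and bounded norm.

### 3.2. Direction of the conversion

The force accelerates right-movers and decelerates left-movers. Only one sign of momentum should therefore convert in each direction.

On an edge $v={\rm const}$, let $P_+$ and $P_-$ project onto the modes $e^{i\theta}e_n$ with $n\ge0$ and $n<0$, respectively. On an edge $u={\rm const}$, use $e^{-i\theta}e_n$. These projectors are gauge covariant. We show that
$$
G\approx P_-GP_-,\qquad B\approx P_+BP_+ .\tag{16}
$$
The mirror and the inversion both send $n\to-n$. It is thus enough to prove $GP_+\approx0$, since the single mode $n=0$ is negligible.

We work in the local gauge, where $\kappa=\partial_u\theta=\frac12\int_0^v\sigma\,dv'\ge0$. We may assume that $\sigma$ is smooth. Indeed, it is an $L^1$ limit of smooth functions with the same bounds and converging total variation [19], and (4) lets us pass to the limit.

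For $k=k_n>0$ put
$$
c=\frac{\mu}{k+\kappa},\qquad\varphi=\mu\int_0^vc\,dv',\qquad
\tilde\psi=e_ne^{-i\varphi},\qquad\tilde\chi=c\,e^{-i\theta}\tilde\psi .
$$
This pair solves the first equation in (2) exactly. It solves the second with the source
$$
\rho=(\partial_uc-ic\,\partial_u\varphi)\,e^{-i\theta}\tilde\psi .
$$
Let $\eta(u)=\int_0^b|\partial_u\sigma|\,dv$, so that $\int\eta\,du\le V(R)$. Then
$$
|\partial_uc|\le\frac{\mu\eta}{k^2},\qquad|\partial_u\varphi|\le\frac{\mu^2b\,\eta}{k^2},\qquad
\|\tilde\chi(u,\cdot)\|\le\frac{\mu}{k}\sqrt{\frac ba}.
$$
By Duhamel's formula, $Ge_n$ equals $\tilde\chi(a,\cdot)-D\tilde\chi(0,\cdot)$ up to an error of norm at most $\int\|\rho\|\,du$. Hence
$$
\|Ge_n\|\lesssim\frac1k+\frac{\ell w}{k^2}+\frac{\ell^2w}{k^3}.
$$

We use this bound for $k>k_*=\ell^{2/3}w^{1/3}$, and the bound $\|Ge_n\|\le1$ for $0\le k\le k_*$. There are $O(\ell)$ modes per unit of $k$, so
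$$
\|GP_+\|_2^2\lesssim\ell k_*+\frac{\ell}{k_*}+\frac{\ell^3w^2}{k_*^3}+\frac{\ell^5w^2}{k_*^5}\lesssim\ell^{5/3}w .
$$
The second inequality in (12), together with (13) at exponent $q'$, gives $GP_+\approx0$.

### 3.3. Constant tension

Define the gauge invariant quantity
$$
\mathcal S(R)={\rm Tr}f(G^\dagger G).
$$
Unitarity gives $G^\dagger G=1-A^\dagger A$ and $BB^\dagger=1-AA^\dagger$. Since $f(1)=0$, we also have $\mathcal S(R)={\rm Tr}f(B^\dagger B)$. Thus $\mathcal S$ is mirror invariant.

Let $\sigma$ be constant on $R$, so that $\theta=\sigma uv/2$ in the local gauge. In this case the equation can be solved on null lines, as in the work of Tomaras, Tsamis and Woodard [20]. Put $\chi_{\rm in}=0$ and extend the rectangle to all $u>0$. By causality, this does not change the solution for $u<a$.

Take the transform $\hat\psi(k)=\int_0^\infty e^{iku}\psi\,du$ with ${\rm Im}\,k>0$. The second equation in (2) gives $\widehat{e^{i\theta}\chi}=\mu\hat\psi/(k+\sigma v/2)$. The first then shows that $A$ is the compression to $(0,a)$ of the Fourier multiplier
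$$
g(k)=\exp\left(-i\mu^2\int_0^b\frac{dv}{k+\sigma v/2+i0}\right),\qquad
|g(k)|^2=\begin{cases}p,&-\sigma b/2<k<0,\\ 1,&\text{otherwise.}\end{cases}\tag{17}
$$

Let $d(k)$ be the distance from $k$ to the set $\{0,-\sigma b/2\}$. Away from this set,
$$
|g'(k)|\le\frac{\mu^2b}{|k(k+\sigma b/2)|}\le\frac{\mu^2b}{d(k)^2}.
$$
Together with $|g|\le1$, this gives for all $k$
$$
|g(k)-g(k_n)|\le\min\left(2,\,L_n|k-k_n|\right),\qquad L_n=\frac{4\mu^2b}{d(k_n)^2}+\frac4{d(k_n)} .
$$
We also have $|\hat e_n(k)|^2\le4/[a(k-k_n)^2]$. Plancherel's formula therefore yields
$$
\|Ae_n-g(k_n)e_n\|^2\lesssim L_n/a .
$$
The sum of these bounds over $|n|\le J$ with $d(k_n)>1$ is $O(\ell)$. Only $O(\ell)$ modes have $d(k_n)\le1$, and each contributes at most 4.

By the first inequality in (12), $AF$ thus differs negligibly from the diagonal operator with entries $g(k_n)$, $|n|\le J$. By (14), $G^\dagger G\approx F-FA^\dagger AF$. Hence $G^\dagger G$ differs negligibly from a diagonal operator that has $\sigma ab/4\pi+O(1)$ entries $1-p$ and all other entries zero. The area of $R$ in the $(t,x)$ plane is $|R|=ab/2$, so (9) gives
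$$
\mathcal S(R)=\frac{\sigma|R|}{2\pi}f(p)+O(\ell^{2-\delta}).\tag{18}
$$
The error is uniform in $\sigma$ on bounded subsets of $[0,\infty)$.

### 3.4. Variable tension

Bisect $R$ by a line $v={\rm const}$, and label the earlier and later halves by 1 and 2. Then $G$ is the column with entries $G_1$ and $G_2A_1$. Unitarity gives
$$
G_1A_1^\dagger=-D_1B_1^\dagger,\qquad A_1A_1^\dagger=1-B_1B_1^\dagger .
$$
With $Q=G_2B_1$ we obtain
$$
GG^\dagger=\begin{pmatrix}G_1G_1^\dagger&-D_1Q^\dagger\\ -QD_1^\dagger&G_2G_2^\dagger-QQ^\dagger\end{pmatrix}.
$$
On the common edge, (16) gives $Q\approx G_2P_-P_+B_1=0$. Therefore
$$
|\mathcal S(R)-\mathcal S(R_1)-\mathcal S(R_2)|\lesssim\ell^{2-\delta}w .\tag{19}
$$
By mirror invariance, the same holds for a cut $u={\rm const}$.

Start from a rectangle of size $\lambda$. Bisect it alternately in $u$ and $v$ until the tiles have size $\ell\sim\lambda^{1/5}$. At a stage with rectangles of size $\ell'$, their weights satisfy
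$$
\sum w\lesssim(\lambda/\ell')^2+\lambda/\ell'\lesssim(\lambda/\ell')^2 .
$$
That stage costs $O(\lambda^2\ell'^{-\delta})$ in (19). All stages together cost $O(\lambda^2\ell^{-\delta})$.

On each tile, replace $\sigma$ by its mean $\bar\sigma$, and let $\bar G$ be the corresponding block of (3). The Poincaré inequality [19] gives $\int|\sigma-\bar\sigma|\lesssim\ell V$, where $V$ is the variation on the tile. In the local gauge, (4) then yields $\|G-\bar G\|\lesssim\ell^2V$. Using (13) at exponent $q'$, we get
$$
\|G-\bar G\|_q^q\lesssim\ell^2(\ell^2V)^{q-q'} .
$$
The mean of $V$ over the tiles is $O(\ell^2/\lambda)$. By Jensen's inequality, the total cost of the replacement is $O\big(\lambda^2(\ell^4/\lambda)^{q-q'}\big)$.

Now apply (18) to every tile, at a further cost $O(\lambda^2\ell^{-\delta})$. The function $\sigma\mapsto\sigma f(e^{-\pi m^2/\sigma})$ is Hölder continuous with exponent $q$ on bounded sets. Restoring $\sigma$ in place of $\bar\sigma$ in the integral thus costs $O\big(\lambda^2(\ell/\lambda)^q\big)$. For a rectangle of size $\lambda$ we have proved
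$$
\mathcal S(R)=\frac1{2\pi}\int_R\sigma f(p)\,dt\,dx+O(\lambda^{2-\delta}).\tag{20}
$$

### 3.5. Wedge and interval

From now on $\ell=\lambda$, and we use the original gauge.

For the wedge there is one rectangle, $R_1=[0,u_1]\times[0,v_0]$. The map $T$ consists of the first row of $U_1$ and of the restriction to the field-free half-line $v=v_0$, $u<0$.

For the interval, $T$ is composed of the maps (3) for three rectangles:
$$
R_0=[0,u_0]\times[0,v_0],\qquad R_1=[u_0,u_1]\times[0,v_0],\qquad R_2=[0,u_0]\times[v_0,v_1].
$$

In both cases (13) gives $\|C-C^0\|_q<\infty$, so $\Delta S_f$ exists.

Let $F$ now be the projector in $\mathcal H$ onto the modes $|n|\le J$ of the incoming edges that lie on $u=0$ or $v=0$. Write $F=F_++F_-$ according to whether $n\ge0$ or $n<0$. Since $\theta=0$ on these edges, this splitting agrees with $P_\pm$. Let $E$ be the corresponding projector on the outgoing edges of the region; it vanishes on the field-free half-line. Applying (14) to each rectangle gives
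$$
ET\approx TF,\qquad(1-E)T\approx(1-E)T^0 .\tag{21}
$$

For an incoming mode with $n>0$,
$$
\|\Gamma e_n\|^2=\int_{-\infty}^0|\hat e_n|^2\frac{dk}{2\pi}\le\frac1{\pi^2n}.
$$
Likewise $\|(1-\Gamma)e_n\|^2\le1/(\pi^2|n|)$ for $n<0$. Hence $\|\Gamma F-F_-\|_2^2\lesssim\ln J$, and (12) gives $\Gamma F\approx F_-$.

It follows that
$$
CE\approx T\Gamma FT^\dagger\approx TF_-T^\dagger .
$$
By (21), we then have $ECE\approx TF_-T^\dagger$ and $(1-E)CE\approx0$. The same relations hold for $C^0$ and $T^0$. Moreover, (21) gives
$$
(1-E)C(1-E)\approx(1-E)C^0(1-E).
$$
The block that carries the divergent vacuum entropy therefore cancels in (8), and
$$
\Delta S_f={\rm Tr}f(TF_-T^\dagger)-{\rm Tr}f(T^0F_-T^{0\dagger})+O(\lambda^{2-\delta}).\tag{22}
$$

*Wedge.* By (16), $B_1F_-\approx0$. Thus $TF_-T^\dagger\approx A_1F_-A_1^\dagger$. The symmetry of $f$ gives
$$
\begin{aligned}
{\rm Tr}f(A_1F_-A_1^\dagger)&={\rm Tr}f(F_--F_-G_1^\dagger G_1F_-)\\
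&={\rm Tr}f(F_-G_1^\dagger G_1F_-)=\mathcal S(R_1)+O(\lambda^{2-\delta}).
\end{aligned}\tag{23}
$$
The last step uses $G_1\approx G_1F_-$, which follows from (14) and (16). By (20), the first trace in (22) gives the integral in (10). The same calculation at $\sigma=0$ shows that the second trace is $O(\lambda^{2-\delta})$.

*Interval.* Write $T_\psi$ and $T_\chi$ for the two rows of $T$. The row $T_\psi$ has three blocks:

* $A_1$, acting on the incoming edge $v=0$ of $R_1$;
* $B_1G_0$, acting on the edge $v=0$ of $R_0$;
* $B_1D_0$, acting on the edge $u=0$ of $R_0$.

By (16), $B_1G_0\approx B_1P_+P_-G_0=0$. The operator $B_1D_0$ is a block of $B$ for the rectangle $R_0\cup R_1$, so (16) also gives $B_1D_0F_-\approx0$. Hence $T_\psi F_-\approx A_1F_-$. By the mirror argument, $T_\chi F_+\approx D_2F_+$.

The row $T_\chi$ vanishes on the edge $v=0$ of $R_1$. The off-diagonal blocks of $TF_-T^\dagger$ are therefore negligible. Also $T_\chi FT_\chi^\dagger\approx E_\chi$, where $E_\chi$ is the $\chi$ part of $E$. By (14) we conclude that
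$$
TF_-T^\dagger\approx A_1F_-A_1^\dagger\ \oplus\ E_\chi\left(1-D_2F_+D_2^\dagger\right)E_\chi .
$$
The first block contributes $\mathcal S(R_1)$ by (23). By the symmetry of $f$ and (14), the second contributes ${\rm Tr}f(D_2F_+D_2^\dagger)$ up to $O(\lambda^{2-\delta})$. The mirror image of (23) turns this into $\mathcal S(R_2)$, with an error of the same order.

The part of $\Omega$ in $u,v>0$ is $R_1\cup R_2$, and the vacuum term is again $O(\lambda^{2-\delta})$. Equations (20) and (22) complete the proof of (10). ∎

### 3.6. Particular strings

Let two color charges recede from the origin at the speed of light, with constant tension in $t>|x|$. For a wedge whose apex is at proper time $\tau$, the string occupies an area $\tau^2/2$ of $\Omega$. At fixed $m^2/\sigma$ and large $\sigma\tau^2$,
$$
\Delta S=\frac{\sigma\tau^2}{4\pi}\,h(p)+O\left((\sigma\tau^2)^{1-\delta/2}\right).\tag{24}
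$$
For a rapidity window of fixed width $Y$ at the same proper time, the leading term is
$$
\Delta S\simeq\frac{\sigma\tau^2}{2\pi}\left(1-e^{-Y}\right)h(p).\tag{25}
$$

For a uniform field switched on at $t=0$ and an interval of length $L$, with $t$ and $L$ large at fixed ratio,
$$
\Delta S\simeq\frac{\sigma h(p)}{2\pi}\times\begin{cases}2t^2,&t\le L/2,\\ 2Lt-L^2/2,&t\ge L/2.\end{cases}\tag{26}
$$
At early times the entropy does not depend on $L$. At late times it is extensive, with density $\sigma t\,h(p)/\pi$. This is an analytic counterpart, for quarks, of the transition from an area law to a volume law found numerically for scalars in [12].

In a flux tube with a transversely uniform field, each transverse mode and spin state obeys (2) with $m^2$ replaced by $m^2+k_\perp^2$. For any finite set of modes, the contributions (10) add. Summing the leading coefficients over the transverse continuum gives, per unit four-volume,
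$$
2\int\frac{d^2k_\perp}{(2\pi)^2}\,\frac{\sigma}{2\pi}\,h\!\left(pe^{-\pi k_\perp^2/\sigma}\right)
=\frac{\sigma^2}{4\pi^3}\left[h(p)+{\rm Li}_2(p)\right].\tag{27}
$$
Here we used $\frac{d}{dp}[h(p)+{\rm Li}_2(p)]=h(p)/p$. As $m\to0$, (27) tends to $\sigma^2/24\pi$. In (27) the limit $\lambda\to\infty$ is taken first, since we have not shown that the error in (10) is summable over $k_\perp$.

## 4. Discussion and conclusions

We have obtained the entropy generated at the horizon of a breaking string from the quark dynamics. The result replaces the black hole estimate of [4], and it keeps the structure of a Schmidt entropy summed over modes. Both ingredients are now derived.

The entropy per mode, $h(p)$, is the $N=2$ expression of [4] with Schmidt ratio $\zeta^2=p/(1-p)$. In terms of the Unruh temperature $T_U=\sigma/2\pi m$ of a quark with acceleration $\sigma/m$, the probability is $p=e^{-m/2T_U}$. The number of modes is $\frac1{2\pi}\int_\Omega\sigma\,dt\,dx$, so it is fixed by the world sheet. The answer contains neither the Planck mass nor a truncation parameter. It also needs neither spherical symmetry nor neutral radiation.

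Other choices of $f$ give further observables. For $f=x(1-x)$, equation (10) gives the excess variance of the quark number in the region. For $f=h_\infty$ and $p\le1/2$, the integrand is $-(\sigma/2\pi)\ln(1-p)$, which is Schwinger's vacuum decay rate in one spatial dimension. The min-entropy thus has the form of the exponent in the string survival area law of [21, 22].

The main restriction is that the field is prescribed. Mean screening can be included in the profile $\sigma(t,x)$, which is appropriate for strong fields carrying many units of flux. A single unit of flux is screened by the first pair. Its entropy then saturates [13], and that regime is not described by (10).

The proof of (16) also uses the fixed sign of $\sigma$. If the field reverses, the same modes can convert more than once, and Pauli blocking must be included. This case, the analogous theorem for scalar quanta, and the optimal remainder in (10) are left open.
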